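\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Half Space Bound for Interacting Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth constant of the lattice paths in a convex cone is at most that of the paths in any half space containing the cone. For paths without interaction, the best of these bounds is known to be exact. We determine the step sets for which it remains exact under every finite range self-interaction, attractive or repulsive, with or without self-avoidance. They are all step sets in dimension three or more, and all but five in dimension two, up to linear equivalence. For each of those five, the bound fails to be tight for some interaction, in every cone narrower than a half plane. We assume only that the paths can reach the interior of the cone.
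\end{abstract}

\maketitle

\section{Introduction}
Lattice paths confined to a cone encode many combinatorial structures, and they also model polymers near a wedge. The first invariant of such a model is its exponential growth constant. Johnson, Mishna and Yeats~\cite{JMY} bounded the growth constant of a quarter plane model by those of the half planes containing the quadrant. Their main theorem locates the best half plane in terms of the inventory of the steps. They conjectured that in every dimension the best half space gives the exact value.

Garbit and Raschel~\cite{GR} proved this equality, for general convex cones, under a nondegeneracy condition. Garbit~\cite{Ga} studied the degenerate orthant models. Finer asymptotics are known for several positions of the drift~\cite{DW,Du,NW}. All of these works use the independence of the steps. The bound itself is only an inclusion of sets, so it makes sense far more generally.
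\begin{quotation}\noindent\emph{Suppose that a path interacts with itself, and is perhaps forbidden to revisit a site. Does the best half space still give the growth constant of the cone?}
\end{quotation}

For nearest neighbour self-avoiding walks, Hammersley and Whittington~\cite{HWh} used reflections to show that a wedge has the growth constant of the whole lattice. Ioffe and Velenik~\cite{IV} studied unconfined walks pulled by a force, with weights that are either submultiplicative or supermultiplicative. A general step set has no reflections, and a self-avoiding walk with attraction has neither multiplicativity property. Hammond and Helmuth~\cite{HH} discuss the second difficulty, and overcome it for weak attraction and symmetric steps.

We answer the question for arbitrary step sets and interactions of arbitrary strength. The answer is positive except for five two dimensional step sets, where planarity produces counterexamples.

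\subsection{Conventions and notation}
Let $d\ge2$, and let $\mS\subset\Z^d\setminus\{0\}$ be a finite set of steps which generates the group $\Z^d$. Any finite set of nonzero integer vectors spanning $\R^d$ takes this form after a linear change of coordinates. Put $\sigma=\max_{s\in\mS}|s|$. The set $\mS$ is \emph{singular} if it lies in a half space
\[\mH_u=\{x: u\cdot x\ge0\},\qquad |u|=1.\]
A \emph{walk} of length $|w|=n$ is a sequence $w=w_0\dots w_n$ in $\Z^d$ with increments in $\mS$. Its displacement is $\Delta(w)=w_n-w_0$. When we count walks, they start at the origin.

An \emph{edge} is a pair $(x,x+s)$ with $x\in\Z^d$ and $s\in\mS$. A \emph{configuration} is a finite multiset of edges, for instance the edges of a walk. We write $\|\eta-\eta'\|$ for the number of edges that must be added or removed to turn $\eta$ into $\eta'$. An \emph{interaction} is a translation invariant real function $\Phi$ on configurations such that, for some constants $A$ and $R$,
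\begin{enumerate}[({I}1)]
\item $|\Phi(\eta)-\Phi(\eta')|\le A\|\eta-\eta'\|$;
\item $\Phi(\eta+\eta')=\Phi(\eta)+\Phi(\eta')$ if every vertex of $\eta$ is at distance more than $R$ from every vertex of $\eta'$.
\end{enumerate}
Examples are any linear combination of the number of steps of each kind, the number of distinct sites visited, and the number of adjacent pairs of visited sites. In particular, weighted and multiple steps are included. Extending $\Delta$ to configurations as the sum of the steps, we get an interaction $\Phi_\lambda=\Phi+\lambda\cdot\Delta$ for each $\lambda\in\R^d$.

A \emph{model} consists of $\mS$, $\Phi$ and a class of \emph{admissible} walks, which is either all walks or all self-avoiding walks. The weight of $w$ is $e^{\Phi(w)}$. The \emph{rate} of a family $\mW$ of walks is
\[
\limsup_{n\to\infty}\frac1n\log\sum_{w\in\mW,\ |w|=n}e^{\Phi(w)},
\]
and its \emph{growth constant} is the exponential of the rate. This is the reciprocal of the radius of convergence of the generating function.

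A \emph{cone} $\mC$ is closed, convex, and different from $\R^d$, and its dual is $\mC^*=\{\lambda:\lambda\cdot x\ge0\text{ for all }x\in\mC\}$. It is \emph{accessible} if some walk from the origin stays in $\mC$ and ends in its interior. By repeating this walk and erasing loops, we then get self-avoiding walks in $\mC$ ending arbitrarily far from the boundary. The quadrant is accessible for the nontrivial models of~\cite{JMY}. We write $K(\mC)$ for the growth constant of the admissible walks that stay in $\mC$.

Two functions take over the role of the inventory. A walk is \emph{grafted} if it lies in $w_0+\mH_u$ for some $u$. With weights $e^{\Phi_\lambda}$, let $F(\lambda)$ be the growth constant of all admissible walks, and $G(\lambda)$ that of the grafted admissible walks.

\subsection{The main result and the plan of the paper}
Call $\mS$ \emph{exceptional} if $d=2$ and some element of $GL_2(\Z)$ maps it to one of
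\begin{equation}\label{eq:five}
\begin{gathered}
\{N,E,SW\},\qquad\{N,E,S,W\},\qquad\{N,E,NE,SW\},\\
\{N,E,S,W,SW\},\qquad\{N,E,S,W,NE,SW\},
\end{gathered}
\end{equation}
in compass notation. Our main result is Theorem~\ref{thm:main}. It shows that, for an accessible cone $\mC$ which is not a half space, the equality
\[K(\mC)=\min_{\mH_u\supseteq\mC}K(\mH_u)\]
holds for every model on $\mS$ \emph{if and only if} $\mS$ is not exceptional. It also locates the best half space.

Even on the exceptional sets, equality holds for the most familiar models. We call a model \emph{classical} if at least one of the following holds:
\begin{itemize}
\item all walks are admissible;
\item $\mS$ is singular;
\item the model is \emph{repulsive}: $\Phi(w)\le\Phi(w')+\Phi(w'')+O(1)$ whenever an admissible walk $w$ is the concatenation of $w'$ and $w''$;
\item the model is \emph{reversible}: $\mS=-\mS$ and $\Phi=\Phi'+\xi\cdot\Delta$, where $\xi\in\R^d$ and $\Phi'$ does not change when an edge is reversed.
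\end{itemize}
For classical models we also prove that the upper limit defining $K(\mC)$ is a limit. For the other models we do not prove this.

Section~\ref{sec:half} compares half space walks with bridges, by means of a surgery along spheres. Section~\ref{sec:cone} assembles bridges inside a cone and proves the equality. Section~\ref{sec:planar} gives the counterexamples, and Section~\ref{sec:ext} some extensions.

\section{Walks in a half space}\label{sec:half}
Fix a nonzero integer linear form $h$. We take $h\ge0$ on $\mS$ if $\mS$ is singular, and $h$ injective on $\mS\cup\{0\}$ otherwise. A \emph{bridge} is an admissible walk for which every $h(w_i)$ lies weakly between $h(w_0)$ and $h(w_n)$. It is an \emph{up} bridge if $h(\Delta(w))\ge0$, and a \emph{down} bridge otherwise. Let $\beta$ be the rate of the bridges.

Bridges can be concatenated freely. A grafted walk need not be extendable at all, since it may end inside a dense cluster of its own vertices. To measure such clusters, define for a family $\mW$
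\[
g(\mW)=\lim_{\eps\to0}\ \text{rate of }\{w\in\mW:\diam w\le\eps|w|\},
\]
and write $g$ for its value on the grafted admissible walks.

\begin{thm}\label{thm:bridge}
For a classical model, $\log F(0)=\beta$. For any other model whose step set is not exceptional, $\log G(0)\le\max(\beta,g)$.
\end{thm}

The idea is that, if clusters have a smaller rate than grafted walks, then a typical grafted walk has no cluster. Many such walks can then be laid end to end with few collisions, and the collisions can be repaired.

Below, $\omega(\eps)$ denotes any quantity that is independent of $n$ and tends to $0$ with $\eps$. Estimates involving it are for large $n$.

\subsection{Some facts about steps and walks}
\begin{lemma}\label{lem:count}
Let $\eta$ be a configuration in which each vertex lies on at most two edges, and let $m\le n/2$. Consider the walks of length $n$, from a given point, with at most $m$ edges in excess of $\eta$, orientations being ignored. There are at most $(m+1)\binom nm|\mS|^{2m+1}$ of them.
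\end{lemma}
\begin{proof}
Mark at most $m$ steps so that the others use distinct edges of $\eta$. Record the positions and values of the marked steps, and the first step of each unmarked run. All other steps are forced.
\end{proof}

\begin{lemma}[Tracing a curve]\label{lem:trace}
Let $\mS$ be nonsingular. There is a constant $\rho\ge\sigma+d$ with the following property. Let $\Gamma$ be a curve of length $\ell$, and let $x,y\in\Z^d$ be at distance at most $\rho$ from its first and last points respectively. Then there is a self-avoiding walk from $x$ to $y$, of length $O(\ell+1)$, whose other vertices are at distance less than $\rho$ from $\Gamma$.
\end{lemma}
\begin{proof}
There is $c>0$ such that every unit vector $u$ has $u\cdot s\ge c$ for some step $s$. Put $r=\sigma^2/c+d$. If $|x-p|>r$, then some step satisfies $|x+s-p|^2\le|x-p|^2-\sigma^2$. The same holds for $-\mS$.

Some combination of all the steps with positive integer coefficients vanishes, so every lattice vector is a sum of steps. Hence lattice points at distance at most $2r+1$ are joined by walks of length at most some $j_0\ge1$. Take $\rho=r+j_0\sigma+1$.

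Move from $x$ to within $r$ of the first point of $\Gamma$, decreasing the distance at each step. Do the same backwards from $y$. Connect the two parts through lattice points within $r$ of points at unit spacing along $\Gamma$, and erase loops.
\end{proof}

\begin{remark}\label{rmk:cross}
If $d=2$ and $\mS$ is neither singular nor exceptional, then $|\det(s,s')|\ge2$ for some steps $s,s'$. Indeed, suppose not. Two independent steps form a basis of $\Z^2$, which we take to be $E,N$. Then $\mS\subseteq\{0,\pm1\}^2$, and $\mS$ uses at most one of the two diagonal lines. After a reflection, $\mS$ lies in the hexagon $E,NE,N,W,SW,S$. Being nonsingular, it omits no two consecutive vertices. Up to the symmetries of the hexagon, this leaves the sets~\eqref{eq:five}.
\end{remark}

\subsection{Cutting a walk along a sphere}
The surgery works under the following assumption:
\begin{equation}\label{eq:dagger}
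\mS\text{ is nonsingular, and either $\mS$ is not exceptional or the model is reversible.}
\end{equation}
For reversible models we ignore orientations when comparing edges, and apply (I1) and (I2) to $\Phi'$. We then have to keep track of $\Delta$ separately.

\begin{lemma}[Cutting Lemma]\label{lem:cut}
Assume~\eqref{eq:dagger}. For each $\delta\in(0,1]$ the following holds when $N$ is large. Let $w$ be any walk of length at most $N$. Let $L\ge\delta N$, and suppose that the shell $\Sigma=\{x:L\le|x-c|\le4L\}$ contains neither end of $w$. Let $m$ be the number of indices $i$ with $w_i\in\Sigma$, and let $U$ be a component of $\R^d\setminus\Sigma$ visited by $w$. Then there is a walk $w'$ in $U\cup\Sigma$ such that:
\begin{enumerate}[(a)]
\item $w$ and $w'$ have the same edges with a vertex in $U$, and $w'$ has at most $C_0m$ other edges, where $C_0$ depends only on $\mS$;
\item every vertex repeated in $w'$ is repeated in $w$;
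\item each end of $w'$ equals the corresponding end of $w$ if the latter is in $U$, and lies in $\Sigma$ otherwise;
\item if $U$ is the bounded component and $w_0\notin U$, then $w'$ is grafted.
\end{enumerate}
\end{lemma}

The strands crossing a sphere may be so tightly packed that they cannot all be continued in new directions. We therefore free them one at a time, from the outside of the bundle, at very different distances from the sphere.

\begin{proof}
Let $z(x)$ be $|x-c|-L$ or $4L-|x-c|$, chosen so that $\Sigma=\{0\le z\le3L\}$ and $U=\{z>3L\}$.

\smallskip\emph{Step 1: choosing the sphere.}
An \emph{excursion} is a maximal subwalk outside $U$. It is \emph{deep} if it reaches $z\le5L/2$. A deep excursion spends at least $L/(3\sigma)$ indices in $\Sigma$, so the number $k$ of deep excursions satisfies
\begin{equation}\label{eq:k}
k\le3\sigma m/L\le6\sigma/\delta.
\end{equation}
If $k=0$, take $w'=w$. Otherwise put $J=10k/\delta$.

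A \emph{descent} $y_0y_1\dots$ is a deep excursion, read forwards or backwards from an end that is adjacent along $w$ to a vertex of $U$. There are at most $2k$ descents. Write $\zeta_t=z(y_t)$. Call $a\in[L,2L]$ \emph{good} for the descent if either $\min_t\zeta_t>a+L/(10k)$, or there is a first time $\tau$ with $\zeta_\tau\le a$ and
\begin{equation}\label{eq:sun}
\zeta_{\tau-t}\ge\zeta_\tau+t/J\qquad(0\le t\le\tau).
\end{equation}

We estimate the bad values as in Riesz's rising sun lemma. Let $\mu_t$ and $\nu_t$ be the running minima of $\zeta_t$ and of $\zeta_t+t/J$. The levels first reached at time $\tau$ form the interval $[\mu_\tau,\mu_{\tau-1})$. If $\nu$ drops at time $\tau$, then~\eqref{eq:sun} holds, and $\nu_{\tau-1}-\nu_\tau\le\mu_{\tau-1}-\mu_\tau$. The total drop of $\nu$ is at least that of $\mu$ minus $N/J$. So the levels first reached at the other times have measure at most $N/J\le L/(10k)$, and the bad values have measure at most $L/(5k)$. Hence some $a$ is good for all descents. We replace $z$ by $z-a$.

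For a descent that reaches $z\le0$, call $y_0\dots y_\tau$ an \emph{arm} and $y_\tau$ its \emph{tip}. Let $q\le2k$ be the number of arms. If $q=0$, take $w'=w$. Otherwise, from each excursion that reaches $z\le0$, delete everything but its one or two arms. What remains of $w$ is a sequence of subwalks, which we call \emph{arcs}. Each end of an arc is a tip, or an end of $w$ lying in $U$.

A vertex of an arm that is $t$ steps from the tip satisfies
\begin{equation}\label{eq:arm}
t/J-\sigma\le z\le\sigma t.
\end{equation}
Put $M=2\sigma J$. Since $a$ is good, for $2\rho\le\ell\le L/(20k)$ we have:
\begin{equation}\label{eq:near}
\text{each vertex of the arcs with $z\le\ell+\rho$ is on an arm, within $M\ell$ of its tip.}
\end{equation}

\emph{Step 2: freeing the arms.}
Choose $D$ large in terms of $\mS$, then $\Lambda$ large in terms of $D$ and $\delta$. Put $\ell_j=\Lambda^{q+1-j}$. By~\eqref{eq:k}, the numbers $q$, $M$ and $\ell_j$ are bounded independently of $N$. At each stage $j=1,\dots,q$ we shorten one arm. The word ``tip'' always refers to the original tips.

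Some arm not yet shortened passes within $\sigma$ of a point $y$ of the sphere $\{z=\ell_j\}$. Follow a great circle of this sphere from $y$ to the first point $c_j$ at distance at least $3M\ell_j$ from all tips. Each tip excludes a piece of the circle of length at most $10M\ell_j$, so we travel at most $10qM\ell_j$. The radial segment from $c_j$ to $\{z=0\}$ is at distance at least $2M\ell_j$ from all tips. By~\eqref{eq:near}, it is at distance more than $\rho$ from all vertices of the arcs.

Now return from $c_j$ towards $y$, and stop on first coming to distance $\rho$ from a vertex $x_j$ of the current arcs. Let $\Gamma_j$ be the curve that goes from the stopping point to $c_j$ along the circle, and then radially to $\{z=0\}$. Its last point is its \emph{foot}. By~\eqref{eq:near}, $x_j$ is on an arm. Delete the part of that arm between $x_j$ and the tip, keeping $x_j$.

Since $z(x_j)\ge\ell_j/2$, inequality~\eqref{eq:arm} shows that the rest of this arm lies in
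\[z\ge\ell_j/M-\sigma>\ell_{j+1}+\rho.\]
So no arm is shortened twice, and after stage $q$ all arcs lie in $z>\rho$. Each $\Gamma_j$ is at distance at least $\rho$ from the vertices of the arcs.

Let $i<j$. Every point of $\Gamma_j$ has $z\le\ell_j$ and is within $13qM\ell_j$ of a tip. Every point of $\Gamma_i$ has $z=\ell_i$ or is at distance at least $2M\ell_i$ from all tips. Thus the curves $\Gamma_j$ are at mutual distance at least $\Lambda$.

\smallskip\emph{Step 3: joining the arcs.}
If the last vertex of $w$ was deleted, discard the curve at the end of the last arc. If $w_0$ was deleted, prolong the curve at the beginning of the first arc radially to $z=-(q+1)D$, and call it the \emph{lead}. We join the other feet in pairs. For the $i$th pair we use two radial segments to $z=-iD$, and a curve of length $O(L)$ on that sphere. There are three cases.

Suppose $d\ge3$. Pair the feet so that the arcs follow one another in their original order. Let each spherical curve go around the caps of radius $D$ centred on the radial lines through the other feet. These caps are disjoint. The resulting curves are at mutual distance at least $D/2$, and we trace them by Lemma~\ref{lem:trace}.

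Suppose $d=2$ and $\mS$ is not exceptional. Use the same pairing. Now a circular piece may cross a radial segment, at the centre of a disc of radius $D/3$ that meets nothing else. Take $s,s'$ from Remark~\ref{rmk:cross}. Redraw the two curves in the disc so that they cross only at the centre, near which they are straight, with directions $s$ and $s'$. One of the two assignments of these directions respects the cyclic order of the four ends, so this is possible. We can use the dilation by $D$ of a drawing from a fixed compact family. Outside its straight part, each curve is then at distance of order $D$ from the other.

Choose lattice points $x,x'$ within distance $2$ of the centre and in different cosets of $\Z s+\Z s'$. Replace the straight parts by walks along $x+\Z s$ and $x'+\Z s'$, which have no common vertex. Trace the other parts by Lemma~\ref{lem:trace}, and erase the loops of each connecting walk.

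Suppose finally that $d=2$ and the model is reversible. Open the circle $\{z=0\}$ at the foot of the lead, or at a point that is not a foot if there is no lead. This orders the feet linearly. Regard the first and last arcs together as one group, and each other arc as a group. Unless there is only one arc, each group has two free feet. While there are several groups, two consecutive free feet belong to different groups; join them and merge the groups. At the end, join the last two feet. Each circular piece passes only by feet that were joined earlier, so the curves do not cross. Tracing them gives one walk through all the arcs, some of which may be reversed.

In each case we also trace the lead, towards the first arc. The new walks are self-avoiding and mutually disjoint, and they meet the arcs only where they are attached. This proves (b) and (c). They lie in $\Sigma$ and have total length $O(qL)$, which is $O(m)$ by~\eqref{eq:k}. This proves (a). In the situation of (d), a vertex farthest from $c$ lies on the lead, and we start $w'$ there.
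\end{proof}

\subsection{From spread walks to bridges}
A walk of length $n$ is \emph{$(\gamma,\delta)$-spread} if every ball of radius $\delta n$ centred at a lattice point contains at most $\gamma n$ of its vertices.

\begin{lemma}\label{lem:spread}
Assume~\eqref{eq:dagger}. Let $\mW$ be the family of all self-avoiding walks, or of all grafted self-avoiding walks. Suppose that its rate $\alpha$ exceeds $g(\mW)$. Then for every $\gamma>0$ there is $\delta\in(0,\gamma]$ such that the walks in $\mW$ which are not $(\gamma,\delta)$-spread have rate less than $\alpha$.
\end{lemma}
\begin{proof}
Fix $g'$ with $g(\mW)<g'<\alpha$. For a small $\eps\le\gamma$, put $I=\lceil1/\eps\rceil+2$ and $\delta=\eps5^{-I}$. Let $w\in\mW$ have length $n$, with more than $\gamma n$ vertices within $\delta n$ of a lattice point $c$. The shells centred at $c$ with $L=2\cdot5^i\delta n$, for $0\le i<I$, are disjoint and lie within $2\eps n$ of $c$.

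In the grafted case, say $w\subset\mH_u$, we first prolong $w$ backwards by $O(\eps n)$ copies of a step that maximizes $u\cdot s$. We use enough copies to put all the shells in the interior of the translate of $\mH_u$ through the new start.

One of the shells contains no end of the walk and only $O(\eps n)$ of its vertices. Apply Lemma~\ref{lem:cut} to the two components of its complement. This gives walks $w^{\rm in}$ and $w^{\rm out}$, where $w^{\rm out}$ has length zero if the outer component is not visited. Both belong to $\mW$ after translation, by (b), (c) and (d). Their lengths $n_1$ and $n_2$ satisfy
\[
n_1\ge\gamma n-1,\qquad n_1+n_2=n+O(\eps n),\qquad \diam w^{\rm in}\le(8\eps/\gamma)\,n_1.
\]
Their displacements add up to $\Delta(w)+O(\eps n)$. Edges with a vertex in the inner component are far from those with a vertex in the outer one. So (a), (I1) and (I2) give
\[\Phi(w)\le\Phi(w^{\rm in})+\Phi(w^{\rm out})+O(\eps n).\]

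There are polynomially many choices for the shell and for the positions of the two walks. Given these, Lemma~\ref{lem:count} applies to the edges with a vertex outside the shell, and shows that at most $e^{\omega(\eps)n}$ walks $w$ give the same pair. For small $\eps$, the possible $w^{\rm in}$ of length $n_1$ have total weight at most $e^{g'n_1}$. The possible $w^{\rm out}$ of length $n_2$ have total weight $O(e^{(\alpha+\eps)n_2})$. Summing over $n_1$ and $n_2$ bounds the rate in question by $\alpha-\gamma(\alpha-g')+\omega(\eps)$. This is less than $\alpha$ for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $\mS$ be nonsingular. If all walks are admissible, then $\log F(0)\le\beta$. For a self-avoiding model satisfying~\eqref{eq:dagger}, each of the two families $\mW$ in Lemma~\ref{lem:spread} has rate at most $\max(\beta,g(\mW))$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the rate to be bounded. In the self-avoiding case we may assume $\alpha>g(\mW)$. Fix a large integer $M$. We shall choose $\gamma_1\le1/M^2$, then $\delta_1$, an integer $k$, $\gamma_2$ and $\delta_2$, in this order. In the self-avoiding case $\delta_i$ comes from Lemma~\ref{lem:spread}, and otherwise $\delta_i=\gamma_i$. Constants implicit in $O(\cdot)$ do not depend on these parameters.

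For infinitely many $n$ there is a set $\mathcal F$ of admissible walks of length $n$, of total weight at least $e^{\alpha n-o(n)}$, on which $h\circ\Delta$ has constant sign. In the self-avoiding case we may require them to be $(\gamma_i,\delta_i)$-spread for $i=1,2$. For this proof, rescale $h$ to have norm $1$ and choose its sign so that $h\circ\Delta\ge0$ on $\mathcal F$.

Take $v^1,\dots,v^M\in\mathcal F$. Let $v^0$ and $v^{M+1}$ be copies of a straight walk of length $O(n)$ along which $h$ increases by at least $10\sigma n$. Place the start of each $v^j$ at the end of $v^{j-1}$ plus an offset. Choose the offsets independently and uniformly among the lattice vectors of norm at most $\delta_1n/10$.

Two given vertices in different pieces are within distance $R$ with probability $O((\delta_1n)^{-d})$. There are $O(M^2n^2)$ such pairs, and $d\ge2$. So for some choice of offsets there are at most $k=O(M^2\delta_1^{-2})$ close pairs. Fix such a choice, and fill the gaps by tracing straight segments. By (I1) and (I2), the resulting walk $v$ satisfies
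\begin{equation}\label{eq:stack}
|v|=Mn+O(n),\qquad\Phi(v)\ge\sum_{j=1}^M\Phi(v^j)-O(n).
\end{equation}
The ends of $v$ minimize and maximize $h$ along $v$. The middle pieces, the connecting walks and any common vertices of $v^0$ and $v^{M+1}$ differ in height from both ends by at least $7\sigma n$. If all walks are admissible, $v'=v$ is a bridge.

In the self-avoiding case, the repeated vertices of $v$ are of two kinds. There are at most $k$ collisions between pieces. The others lie in the $M+1$ open balls of radius $\delta_1n/5$ about the last vertices of $v^0,\dots,v^M$. We apply Lemma~\ref{lem:cut} repeatedly, always with $U$ unbounded. First we use $L=\delta_2n/5$ at each collision, and then $L=\delta_1n/5$ at each of those $M+1$ vertices. Each application empties the inner ball and creates no repeated vertex. It keeps the two ends and their extremality. So the final walk $v'$ is a self-avoiding bridge.

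A ball of radius $\delta_in$ centred at a lattice point contains $O(M\gamma_in)$ vertices of $v$, counted with multiplicity. Thus, if the current walk is at distance $t$ from $v$, an application at scale $\delta_i$ changes $O(M\gamma_in+t)$ edges. It follows that
\[\|v-v'\|\le C_1^{M+1}M(\gamma_1+C_1^k\gamma_2)\,n,\]
where $C_1$ depends only on $\mS$. We choose $\gamma_1$, and later $\gamma_2$, to make this at most $n$. Since $\Delta(v')=\Delta(v)$, the estimates~\eqref{eq:stack} also hold for $v'$.

By Lemma~\ref{lem:count}, each $v'$ comes from at most $e^{O(n\log M)}$ walks $v$. Each $v$ comes from polynomially many tuples. So the bridges of some length $Mn+O(n)$ have total weight at least $e^{M\alpha n-O(n\log M)}$. Hence $\beta\ge\alpha-O(M^{-1}\log M)$, and we let $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bridge}}
\begin{proof}
A model that is not classical is self-avoiding and nonsingular, so the second assertion follows from Lemma~\ref{lem:stack}. For the first, we must show $\log F(0)\le\beta$. If $\mS$ is singular, every admissible walk is a bridge. By Lemma~\ref{lem:stack}, it remains to consider nonsingular self-avoiding models.

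For a repulsive model we use the decomposition of Hammersley and Welsh~\cite{HWe}, keeping both up and down bridges as in Lindorfer~\cite{Li}. Cut a walk of length $n$ at a minimum of $h$. Cut the second part at its last maximum, the remainder at its last minimum, and so on. Treat the first part in the same way, backwards. In each part the heights of the resulting bridges are positive integers with sum $O(n)$, and they decrease strictly from the second one on. So there are $O(\sqrt n)$ bridges. Summing over their lengths, the total weight is at most $e^{(\beta+\eps)n+O(\sqrt n\log n)}$ for each $\eps>0$.

For a reversible model, Lemma~\ref{lem:stack} reduces the claim to $g(\mW)\le\beta$, where $\mW$ is the family of all self-avoiding walks. We use the path rotations of P\'osa~\cite{Po}. Let $b$ be the step that maximizes $h$, so that $h(b+s)\ge1$ for every step $s\ne-b$. While the last vertex $w_n$ does not maximize $h$ along the walk, make the following move:
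\begin{itemize}
\item if $w_n+b$ is not on the walk, append it;
\item if $w_n+b=w_{n-1}$, delete $w_n$;
\item if $w_n+b=w_j$ with $j\le n-2$, pass to $w_0\dots w_jw_nw_{n-1}\dots w_{j+1}$.
\end{itemize}
In the third case $w_{j+1}=w_n+b+s$ with $s\ne-b$. So each move changes at most two edges and raises the last vertex by at least $1$. Afterwards do the same at the first vertex, with $-h$.

If the original walk has length $n$ and diameter at most $\eps n$, we reach a bridge in $O(\eps n)$ moves. The length, the displacement and $\Phi$ change by $O(\eps n)$. By Lemma~\ref{lem:count}, the map is at most $e^{\omega(\eps)n}$ to one. Hence $g(\mW)\le\beta$.
\end{proof}

\section{Bounds for interacting models in a cone}\label{sec:cone}
\subsection{The best half space}
\begin{thm}[Main Theorem]\label{thm:main}
Let $\mC$ be an accessible cone.
\begin{enumerate}
\item Suppose that $\mS$ is not exceptional, or that the model is classical. Then
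\begin{equation}\label{eq:main}
K(\mC)=\min_{u\in\mC^*,\,|u|=1}K(\mH_u)=\min_{\lambda\in\mC^*}G(\lambda).
\end{equation}
The function $\log G$ is convex. For unit vectors $u\in\mC^*$ we have $K(\mH_u)=\min_{t\ge0}G(tu)$, and this is continuous in $u$.
\item For a classical model $G=F$, and the upper limits defining $K(\mC)$ and $F$ are limits.
\item Suppose that $\mS$ is exceptional and $\mC$ is not a half plane. For every $\eps>0$ there is a self-avoiding model on $\mS$ with $K(\mC)\le\eps$ and $K(\mH_u)\ge1$ for all unit vectors $u\in\mC^*$.
\end{enumerate}
\end{thm}

In part (1), any nonzero minimizer of $G$ on $\mC^*$ is therefore normal to a best half space. If $0$ is a minimizer, all half spaces containing $\mC$ give the exact value. We give three examples before the proof.

\begin{example}[No interaction]
Let $\mC$ be the quadrant, let $\Phi=0$, and admit all walks. Then $G(\lambda)=\sum_{s\in\mS}e^{\lambda\cdot s}$ is the inventory at $(e^{\lambda_1},e^{\lambda_2})$. Write $u=(\sin\theta,\cos\theta)$. If $G$ has a critical point $\lambda$ with positive coordinates, then $\theta=\arctan(\lambda_1/\lambda_2)$ is optimal. Otherwise $\theta=0$ or $\theta=\pi/2$ is optimal. This recovers the main theorem of~\cite{JMY}, and its tightness~\cite{GR}. By convexity, the same rule holds for every quadrant model covered by part (1), with a global minimizer of $G$ in place of the critical point.
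\end{example}

\begin{example}[$\mS=\{N,W,SE,S,SW\}$]
The steps $SE$ and $SW$ have determinant $\pm2$, so $\mS$ is not exceptional. Equality holds in the quadrant for self-avoiding walks with any reward or penalty for contacts.
\end{example}

\begin{example}[$\mS=\{N,E,SW\}$]
Self-avoiding walks with $\Phi=0$ form a repulsive model. A linear map of order three permutes the steps and fixes no nonzero vector. By convexity, $F$ is minimal at $0$. So these walks have the same growth constant in the quadrant as in the whole plane. Yet by part (3), a suitable interaction separates the quadrant from every half plane containing it.
\end{example}

\subsection{Two ways to stay in a cone}
Let $\beta(\lambda)$ be the rate of the bridges with weights $e^{\Phi_\lambda}$. Let $Z_n(\mC)$ be the total weight, for $\Phi$, of the admissible walks of length $n$ in $\mC$.

\begin{lemma}\label{lem:zigzag}
For any model, if $\mC$ is an accessible cone or $\mC=\R^d$, then
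\[\liminf_{n\to\infty}\frac1n\log Z_n(\mC)\ge\inf_{\lambda\in\mC^*}\beta(\lambda).\]
\end{lemma}
\begin{proof}
Let $\kappa$ be less than the right side. Append to each up bridge a fixed straight walk that increases $h$ by more than $R\|h\|$. If there are down bridges, append to each of them a fixed straight walk that decreases $h$ by more than $R\|h\|$. Call the results up and down \emph{links}. The \emph{value} of a link is the weight of its bridge times $e^{-Aj}$, where $j$ is the number of appended steps. A concatenation of links of the same direction is admissible, and its weight is at least the product of their values.

Sort the links into classes $\tau$ by direction, length $n_\tau$ and displacement $x_\tau$. Let $e^{y_\tau}$ be the total value of a class. We claim that some finite list of classes, with repetitions, satisfies
\begin{equation}\label{eq:list}
X:=\sum x_\tau\in\inte\mC,\qquad\sum(y_\tau-\kappa n_\tau)>0.
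\end{equation}
If not, the convex cone generated by the vectors $(x_\tau,y_\tau-\kappa n_\tau)$ misses the open cone $\inte\mC\times(0,\infty)$. Separation gives a nonzero pair $(\lambda,\mu)$ with $\lambda\in\mC^*$, $\mu\ge0$ and
\[\lambda\cdot x_\tau+\mu(y_\tau-\kappa n_\tau)\le0\qquad\text{for all }\tau.\]
If $\mu>0$, then $\beta(\lambda/\mu)\le\kappa$, as there are polynomially many classes of each length. This contradicts the choice of $\kappa$. If $\mu=0$, long straight bridges show that $\lambda\cdot s\le0$ for all steps. Since $\lambda\in\mC^*\setminus\{0\}$, no walk can then reach $\inte\mC$. The claim follows.

Write $X=X_++X_-$ according to direction. Repeating the list many times and adding one class preserves~\eqref{eq:list}, and the $x_\tau$ span $\R^d$. So if both directions occur, we may assume that $X_+$ and $X_-$ are linearly independent. There is then a linear form $\phi$ that is positive on each of $X_\pm$ that occurs. Let $n_*=\sum n_\tau$.

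Fix a large $T$. An \emph{up run} is a concatenation of links that goes $T$ times through the up classes of the list, and a \emph{down run} is defined likewise. Concatenate $p$ pairs, each an up run followed by a down run. Such a walk stays within a distance $r(T)$ of the ray $\R_{\ge0}X$. Precede it by a fixed walk $\pi$ in $\mC$ that ends at distance more than $r(T)$ from the complement of $\mC$. The whole walk then lies in $\mC$.

For times $i<j$ after $\pi$, we have $\phi(w_j-w_i)\ge c(j-i)-c'$, where $c,c'>0$ do not depend on $T$ or $p$. So two such vertices within distance $R$ occur at times differing by $O(1)$, uniformly in $T$. Also, only the first $O_T(1)$ vertices come within $R$ of $\pi$. Thus different pieces meet or interact only in an initial window of length $O_T(1)$, and in windows of length $O(1)$ at the junctions of runs.

In the self-avoiding case, erase loops. This changes only those windows. In either case, $\Phi$ of the result is at least the sum of its values on the runs, minus $O(p)+O_T(1)$. At most $e^{O(p)+O_T(1)}$ choices of links give the same result.

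Given $n$, take $p=n/(Tn_*-O(1))+O_T(1)$, so that every result has length at least $n$. Truncation to length $n$ removes $O(p)+O_T(1)$ further steps. By~\eqref{eq:list},
\[\log Z_n(\mC)\ge\kappa n-O(n/T)-O_T(1).\]
Let $n\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $\mS$ be nonsingular, let $\mC$ be accessible, and fix a unit vector $e\in\inte\mC$. Let $w$ be a grafted self-avoiding walk within distance $r$ of the ray $w_0+\R_{\ge0}e$. Then a translate of $w$ is the final part of a self-avoiding walk from the origin in $\mC$ of length $|w|+O(r+1)$. Consequently $\log K(\mC)\ge g$ for self-avoiding models.
\end{lemma}
\begin{proof}
Take a self-avoiding walk $\pi$ from the origin in $\mC$, ending at a point $y$ at distance more than $\rho$ from the boundary. Let $y+t_0e$ be the last point of the ray $y+\R_{\ge0}e$ at distance $\rho$ from the vertex set of $\pi$. Stop $\pi$ at a vertex nearest to this point. Translate $w$ so that $w_0$ is within $\sqrt d$ of $y+te$, where $t$ is a large multiple of $r+1$. Say $w\subset w_0+\mH_u$.

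Draw a curve as follows. Start at $w_0-\rho u$, and move a distance $r+4\rho$ in a direction $u'\perp e$ with $u'\cdot u\le0$. Move the same distance in the direction $-e$. Then go perpendicularly to the line $y+\R e$, and along it to $y+t_0e$. This curve has length $O(r+1)$, and keeps distance at least $\rho$ from the vertices of $w$ and $\pi$ and from the boundary of $\mC$. Its reversal, traced by Lemma~\ref{lem:trace}, joins $\pi$ to $w$.

For the last assertion, apply this to the grafted walks of length $n$ and diameter at most $\eps n$. The map is injective, and it changes the length and $\Phi$ by $O(\eps n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
A walk in $\mC$ is grafted, and satisfies $\lambda\cdot\Delta(w)\ge0$ for $\lambda\in\mC^*$. Hence $K(\mC)\le\inf_{\mC^*}G$.

Suppose that the model is classical. It remains so with $\Phi_\lambda$ in place of $\Phi$. Bridges are grafted, so Theorem~\ref{thm:bridge} gives $\beta(\lambda)=\log G(\lambda)=\log F(\lambda)$. Lemma~\ref{lem:zigzag} now shows that $Z_n(\mC)^{1/n}\to\inf_{\mC^*}G$. The same lemma, for $\R^d$ and $\Phi_\lambda$, shows that $F(\lambda)$ is a limit. This proves (2).

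Suppose instead that the model is not classical and $\mS$ is not exceptional. Since $|\Delta(w)|\le\diam w$, the number $g$ is the same for all $\Phi_\lambda$. Lemmas~\ref{lem:zigzag} and~\ref{lem:entry}, and Theorem~\ref{thm:bridge} applied to $\Phi_\lambda$, give
\[
\log K(\mC)\ge\max\Big(\inf_{\lambda\in\mC^*}\beta(\lambda),\,g\Big)=\inf_{\lambda\in\mC^*}\max(\beta(\lambda),g)\ge\inf_{\lambda\in\mC^*}\log G(\lambda).
\]

In both cases $K(\mC)=\inf_{\mC^*}G$. A half space $\mH_u$ containing $\mC$ is accessible, so also $K(\mH_u)=\inf_{t\ge0}G(tu)$. The function $\log G$ is $\sigma$-Lipschitz, and it is convex by H\"older's inequality. A sum of steps lies in $\inte\mC$, so straight walks give
\[\log G(\lambda)\ge\max_{s\in\mS}\lambda\cdot s-A\ge c|\lambda|-A\qquad(\lambda\in\mC^*)\]
for some $c>0$. All these infima are therefore attained in one bounded set. The continuity in $u$ and the equalities~\eqref{eq:main} follow.
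\end{proof}

\section{The case of the exceptional step sets: a planar obstruction}\label{sec:planar}
We now prove part (3) of Theorem~\ref{thm:main}. The edges of an exceptional step set lie in a triangular lattice, so a self-avoiding walk is a simple plane curve.

We shall favour two ways of moving, in directions on opposite sides of $\mC$. Every half plane containing $\mC$ allows one of them. A walk in $\mC$ would have to alternate between the two, and planarity forbids this.

\subsection{The interaction}
Since $\mC$ contains no line, there is an integer linear form $f$ which is positive on $\mC\setminus\{0\}$ and nonzero on every step. The set $\mC\cap\{f=1\}$ is a segment. Choose lattice vectors $v_0,v_1$ whose rays meet the line $\{f=1\}$ outside this segment, one on each side. Each line $\R v_i$ meets $\mC$ only at $0$, and a positive combination of $v_0$ and $v_1$ lies in $\inte\mC$.

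Replace $v_0,v_1$ by large multiples. For each $v\in\{v_0,v_1,-v_1\}$, Lemma~\ref{lem:trace} gives a self-avoiding walk from $0$ to $v$ whose other vertices have $f$ strictly between $0$ and $f(v)$. Repeating it in both directions gives a periodic self-avoiding \emph{strand} of period $v$.

Let $P_0$ be the strand of period $v_0$. Let $P_1$ consist of three strands lying side by side, of periods
\[v_1,\quad v_1,\quad -v_1,\]
in this order. We place them far apart, in disjoint parallel strips, by lattice translations in the kernel of $f$.

Now take $r$ large. The \emph{view} of an edge in a configuration is the set of edges whose first vertex is within distance $r$ of its first vertex. An edge has \emph{type $i$} if its view is the same as in some translate of $P_i$ that contains it. Since $v_0$ and $v_1$ are not parallel, the part of the view within distance $r/2$ already distinguishes the two types. An edge with no type is a \emph{defect}. Set
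\[\Phi=-B\cdot\#\{\text{distinct defects}\},\qquad B>0.\]
This is an interaction. The constants below do not depend on $B$.

\begin{lemma}\label{lem:halfgood}
For every half plane $\mH_u\supseteq\mC$, we have $K(\mH_u)\ge1$.
\end{lemma}
\begin{proof}
Some $v_i$ is interior to $\mH_u$. By Lemma~\ref{lem:entry}, it suffices to find arbitrarily long grafted self-avoiding walks that stay within distance $O(1)$ of $\R_{\ge0}v_i$ and have $O(1)$ defects.

For $i=0$, take many periods of $P_0$. For $i=1$, fix a large $j_0$ and let $j\to\infty$. Go up the first strand of $P_1$ from $f=0$ to $f=jf(v_1)$. Cross above this height to the third strand, and follow it down to $f=j_0f(v_1)$. Cross below this height to the middle strand, and follow it up to $f=jf(v_1)$. The two crossings are given by Lemma~\ref{lem:trace} and have bounded length. All defects are within bounded distance of the top or the bottom.
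\end{proof}

\subsection{Walks in the cone have many defects}
\begin{lemma}\label{lem:conebad}
There is $c>0$ such that every self-avoiding walk of length $n$ from the origin in $\mC$ has at least $cn$ defects.
\end{lemma}
\begin{proof}
Let $n\ge1$, and let $D$ be the number of defects. The first edge has no predecessor, so $D\ge1$. A \emph{level} is a line $f=t+\frac12$ with $t\in\Z_{\ge0}$. Each edge crosses at least one level and at most $O(1)$ levels. The net number of upward crossings of any level is $0$ or $1$.

Suppose an edge of type $i$ crosses a level. The edges of the corresponding translate of $P_i$ that cross this level form a \emph{unit} of type $i$. Its net crossing number is $1$, and its diameter is bounded independently of $r$. As $r$ is large, the unit consists exactly of the edges of $w$ that cross the level within distance $r/2$ of any one of its members. So distinct units on a level are disjoint, and all typed edges of a unit have the same type.

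If $j$ defects cross a level, the edges outside units contribute at least $-j$ to its net crossing number. The level therefore carries at most $j+1$ units. Call it \emph{clean} if $j=0$. We conclude that:
\begin{enumerate}[(i)]
\item only $O(D)$ edges cross a level that is not clean;
\item the edges crossing a clean level, if there are any, form a single unit.
\end{enumerate}

We claim that only $O(D)$ edges have type $0$. By (i), we may assume that some clean level carries a unit of type $0$. Let $\ell$ be the highest such level, and let $w_\tau$ be the first vertex above it. The unit lies on a bounded stretch of one strand, and this stretch is part of $w$. So the walk stays above $\ell$ after time $\tau+O(1)$.

The ends of $w_0\dots w_\tau$ minimize and maximize $f$ along it. Adding two rays gives a simple curve from $f=-\infty$ to $f=+\infty$. By the Jordan curve theorem, its crossings of any level alternate in direction along that level. Those of a unit of type $1$ do not, since the first two strands have net crossing number $2$ together.

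It follows that a clean level of type $1$ which is crossed before time $\tau$ is also crossed after time $\tau$. Such a level is within distance $O(1)$ of $\ell$. By (i) and (ii), all but $O(D)$ of the first $\tau$ edges have type $0$.

From an edge of type $0$, the walk follows $P_0$ for a full period, say of $p$ steps, and moves by $v_0$. Hence
\[w_\tau=(\tau/p)\,v_0+O(D).\]
Since $w_\tau\in\mC$ and $v_0\notin\mC$, we get $\tau=O(D)$. After time $\tau+O(1)$, an edge of type $0$ crosses a level above $\ell$, and that level cannot be clean. With (i), this proves the claim.

Thus all but $O(D)$ edges have type $1$. From such an edge, the walk follows a strand for a full period and moves by $\pm v_1$. So the whole walk lies within $O(D)$ of the line $\R v_1$. As it also lies in $\mC$, it is within $O(D)$ of the origin, and crosses $O(D)$ levels. Now (i) and (ii) give $n=O(D)$.
\end{proof}

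\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
Lemma~\ref{lem:conebad} gives $K(\mC)\le|\mS|e^{-cB}$, which is at most $\eps$ for large $B$. Lemma~\ref{lem:halfgood} gives the bound for half planes.
\end{proof}

\section{Extensions and applications}\label{sec:ext}
The finite range condition can be relaxed. Suppose that $\mS$ is not exceptional. Let $\Psi$ be a function on admissible walks such that, for every $\eps>0$, some interaction $\Phi$ satisfies $|\Psi(w)-\Phi(w)|\le\eps|w|$. Replacing $\Phi$ by $\Psi$ changes every growth constant in~\eqref{eq:main} by a factor between $e^{-\eps}$ and $e^{\eps}$. So part (1) of Theorem~\ref{thm:main} holds for the weights $e^{\Psi}$. This covers self-avoiding walks with any pair potential $\Psi(w)=\sum_{i<j}V(w_j-w_i)$, where $V$ is even and absolutely summable on $\Z^d$.

Accessibility cannot be dropped. The steps $\{NW,SE,W\}$ allow no walk of positive length in the quadrant, while every half plane containing the quadrant contains $NW$ or $SE$.

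The rejection scheme proposed in~\cite{JMY} extends to classical models. Sample a walk of length $n$ in a best half space, with probability proportional to its weight. By parts (1) and (2), it lies in $\mC$ with probability $e^{-o(n)}$. For the models of Section~\ref{sec:planar}, this fails for every half plane.

One question remains open here. For a model that is not classical, on a step set that is not exceptional, we do not know whether $Z_n(\mC)^{1/n}$ converges. By Lemma~\ref{lem:zigzag} and Theorem~\ref{thm:bridge} it does unless $g>\inf_{\mC^*}\beta(\lambda)$, that is, unless dense clusters outweigh the walks built from bridges. The equality~\eqref{eq:main} holds in either case.

\end{document}
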